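\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathcal R}
\newcommand{\NN}{\mathcal N}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title[Pair correlation from uniform distribution]{Pair correlation of
hyperbolic lattice angles from their uniform distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Boca, Popa and Zaharescu for the pair
correlation of the angles in a hyperbolic lattice. It uses only the classical
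uniform distribution of these angles and the hyperbolic laws of sines and
cosines. The proof applies to every lattice in $\PSL_2(\R)$ and every base
point, and it is effective.
\end{abstract}


\maketitle

\section{Introduction}\label{sec1}

Uniform distribution describes how a sequence fills intervals of fixed length,
whereas pair correlation describes it at the scale of the mean spacing. In
general the first says little about the second. For directions in a Euclidean
lattice, for instance, the visible points repel each other \cite{BCZ,BZ}, while
a Diophantine translate of the lattice has Poissonian pair correlation
\cite{EMV}. The directions are uniformly distributed in both cases.

In the hyperbolic plane $\HH$ one considers the directions in which an observer
at $\omega$ sees the orbit $\Gamma\omega$, where $\Gamma$ is a lattice in
$\PSL_2(\R)$. Their uniform distribution goes back to Selberg, Nicholls
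\cite{Nic} and Good \cite{Go}. Their pair correlation was first determined for
$\Gamma=\PSL_2(\Z)$ and $\omega=i$, by Boca, Pa\c{s}ol, Popa and Zaharescu
\cite{BPPZ}. Boca, Popa and Zaharescu \cite{BPZ} conjectured a closed formula
for all $\Gamma$ and $\omega$, and proved it at the two elliptic points of the
modular group by means of Kloosterman sums and the Farey tessellation.

Two approaches to the general case are known. Kelmer and Kontorovich \cite{KK}
count elements of $\Gamma$ in a family of regions of $\PSL_2(\R)$, using the
decay of matrix coefficients together with perturbation and volume estimates
for these regions. Risager and S\"odergren \cite{RS} extended this method to
higher dimensions. Marklof and Vinogradov \cite{MV} deduce limit laws for all
local statistics from the equidistribution of large spheres, then prove that
the moments converge, and recover the pair correlation from the second mixed
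moment. The purpose of this note is to show that the formula follows directly
from the uniform distribution of the angles.

We keep the normalizations of \cite{BPZ}. Let $V$ be the area of
$\Gamma\backslash\HH$ and let $\omega=u+iv$. For $\gamma\in\Gamma$ put
$\ell(\gamma)=d(\omega,\gamma\omega)$ and
$\|\gamma\|=v\sqrt{2\cosh\ell(\gamma)}$. Let $\theta_\gamma\in(-\pi,\pi]$ be
the oriented angle from the ray $[\omega,u]$ to the ray $[\omega,\gamma\omega]$,
with $\theta_\gamma=0$ if $\gamma\omega=\omega$. Write $B_Q$ for the number of
$\gamma\in\Gamma$ with $\|\gamma\|\le Q$, and
\[
\RR_Q(\xi)=\#\Big\{(\gamma,\gamma')\in\Gamma^2:\ \gamma\ne\gamma',\
\|\gamma\|,\|\gamma'\|\le Q,\
0\le\theta_{\gamma'}-\theta_\gamma\le\frac{2\pi\xi}{B_Q}\Big\}.
\]
For $\ell\ge0$ and $\xi>0$ define the continuous function
\begin{equation}\label{1.1}
f_\xi(\ell)=\begin{cases}
\ell-\ln(\cosh\ell+s) & \text{if } \xi\le2\sinh\frac\ell2,\\
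\ell+\ln(1+\xi^2)-2\ln(\cosh\ell+s)
 & \text{if } 2\sinh\frac\ell2\le\xi\le\sinh\ell,\\
\ell & \text{if } \sinh\ell\le\xi,
\end{cases}
\end{equation}
where $s=\sqrt{\sinh^2\ell-\xi^2}$.

\begin{theorem}\label{Thm}
For every lattice $\Gamma$ in $\PSL_2(\R)$ and every $\omega\in\HH$, the limit
$R_2(\xi)=\lim_{Q\to\infty}\RR_Q(\xi)/B_Q$ exists for all $\xi\ge0$. It is
given by the series of volumes \eqref{5.3}, it is $C^1$ on $[0,\infty)$, and
its derivative $g_2$ satisfies
\begin{equation}\label{1.2}
g_2\Big(\frac\xi V\Big)=\frac{V}{\pi\xi^2}\sum_{M\in\Gamma}f_\xi\big(\ell(M)\big)
\quad(\xi>0),\qquad
g_2(0)=\frac V\pi\sum_{\substack{M\in\Gamma\\ \ell(M)>0}}\frac1{e^{2\ell(M)}-1}.
\end{equation}
Moreover, there is $\nu>0$ such that $\RR_Q(\xi)/B_Q=R_2(\xi)+O_\xi(Q^{-\nu})$
for each $\xi>0$. When $\Gamma=\PSL_2(\Z)$, any $\nu<\frac1{24}$ is admissible.
\end{theorem}

The case $\Gamma=\PSL_2(\Z)$, $\omega\in\{i,e^{\pi i/3}\}$ is
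\cite[Theorem 1.1]{BPZ}, and $\frac1{24}$ is also the exponent obtained for
$\omega=i$ in \cite[Proposition 9.1]{BPZ}. The general case, with a power
saving, is due to \cite{KK}. Our contribution is the proof, which has three
steps. As in \cite{BPPZ,BPZ} we sort the pairs according to
$M=\gamma^{-1}\gamma'$, and as in \cite{KK} we treat large and small values of
$\ell(M)$ separately.

\emph{Step 1.} A sector whose opening is comparable to the mean spacing contains
a bounded number of orbit points per unit of length. It follows that the pairs
with $\ell(M)>L$ contribute $O(Le^{-L})$ to $\RR_Q/B_Q$ (Section \ref{sec3}).
This is the tail bound of \cite{KK} with $\ln Q$ replaced by $L$. The separation
of orbit points in a thin cone also underlies the moment bounds of \cite{MV}.

\emph{Step 2.} For fixed $M$, the small angle $\theta_{\gamma M}-\theta_\gamma$
is the angle under which the fixed segment $[\omega,M\omega]$ is seen from
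$\gamma^{-1}\omega$. The pair $(\gamma,\gamma M)$ is therefore counted, up to a
small error, when the rescaled polar coordinates of $\gamma^{-1}\omega$ lie in a
planar region independent of $Q$. Uniform distribution, applied to
$\gamma^{-1}$, counts these points (Section \ref{sec4}). The trigonometry is
equivalent to formulas in \cite[Section 2]{KK} and \cite[Section 3]{RS}, and
Riemann sums over sectors are used in \cite[Section 3]{RT}. Combining the two
removes the need to count in the group, and with it all smoothing and
perturbation estimates.

\emph{Step 3.} One change of variables reduces the area of the region to a
quadratic inequality. The three cases in \eqref{1.1} correspond to the possible
positions of its roots (Section \ref{sec5}).

No result of \cite{BPPZ,BPZ,KK,MV,RS} is used in the proof.

\section{Preliminary estimates and identities}\label{sec2}

For an arc $J\subseteq\R/2\pi\Z$ of length $|J|$ and $T\in\R$, let $N(T,J)$ be
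the number of $\gamma\in\Gamma$ with $\ell(\gamma)\le T$ and
$\theta_\gamma\in J$. The classical count of lattice points in sectors
\cite{Nic,Go} (see also \cite[Section 1]{RT}) states that, for each fixed $J$,
\begin{equation}\label{2.1}
N(T,J)=\frac{|J|}{2V}\,e^T+o(e^T)\qquad(T\to\infty).
\end{equation}
In particular, $O(e^T)$ elements have $\ell(\gamma)\le T$. The estimate
\eqref{2.1} is automatically uniform in $J$, as one sees by approximating $J$
from inside and outside by arcs with endpoints in a fine finite grid.

Only for the last two sentences of Theorem \ref{Thm} do we need a rate in
\eqref{2.1}. By \cite[Theorem 1 and (1)]{RT}, the error is
$O_\varepsilon(e^{(\kappa+\varepsilon)T})$ for some $\kappa<1$, uniformly in
$J$. One can take $\kappa=\frac{11}{12}$ if the Laplacian on
$\Gamma\backslash\HH$ has no eigenvalue in $(0,\frac14)$, which is the case for
$\PSL_2(\Z)$ \cite[Chapter 11]{Iw}.

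Fix $\xi>0$ and let $Q$ be large. Constants may depend on $\Gamma$, $\omega$
and $\xi$, but never on $M$ or $Q$. Define $R>0$ by $Q^2=2v^2\cosh R$, so that
$\|\gamma\|\le Q$ means $\ell(\gamma)\le R$, and define $\eta>0$ by
\[
\eta^2=e^{-R}\sup_{T\le R}\,\sup_J\Big|N(T,J)-\frac{|J|}{2V}\,e^T\Big|.
\]
Then $\eta\to0$ as $Q\to\infty$ by \eqref{2.1}, and the choice $T=0$, $J=\{0\}$
shows that $\eta\ge e^{-R/2}$. We have $B_Q=\frac\pi Ve^R(1+O(\eta^2))$, so the
angular window in $\RR_Q(\xi/V)$ has length
\begin{equation}\label{2.2}
\delta:=\frac{2\pi\xi}{VB_Q}=2\xi e^{-R}\big(1+O(\eta^2)\big).
\end{equation}
Since $\gamma\mapsto\gamma^{-1}$ permutes $\Gamma$ and preserves $\ell$, we also
have, for all arcs $J$ and all intervals $K\subseteq(0,1]$,
\begin{equation}\label{2.3}
\#\big\{\gamma\in\Gamma:\ \theta_{\gamma^{-1}}\in J,\ e^{\ell(\gamma)-R}\in K\big\}
=B_Q\Big(\frac{|J|\,|K|}{2\pi}+O(\eta^2)\Big).
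\end{equation}

To a pair $(\gamma,\gamma')=(\gamma,\gamma M)$ we attach the quantities
\[
r=\ell(\gamma),\quad r'=\ell(\gamma'),\quad \ell=\ell(M),\quad
\alpha=\theta_{\gamma'}-\theta_\gamma,\quad \phi=\theta_{\gamma^{-1}}-\theta_M,
\]
where $\alpha$ and $\phi$ are reduced modulo $2\pi$ to $(-\pi,\pi]$. The triangle
with vertices $\omega,\gamma\omega,\gamma'\omega$ has sides $r,r',\ell$ and
oriented angle $\alpha$ at $\omega$. Applying $\gamma^{-1}$ to it, we see that
its oriented angle at $\gamma\omega$, from $\gamma'\omega$ to $\omega$, is
$\phi$. The laws of cosines and sines give
\begin{align}
\cosh\ell&=\cosh(r-r')+2\sinh r\sinh r'\sin^2(\alpha/2),\label{2.4}\\
\cosh r'&=\cosh r\cosh\ell-\sinh r\sinh\ell\cos\phi,\label{2.5}\\
\sinh r'\sin\alpha&=\sinh\ell\sin\phi\qquad(r>0).\label{2.6}
\end{align}
The two sides of \eqref{2.6} have the same sign, namely that of the orientation
of the triangle.

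Finally, for $M\in\Gamma$ we set
\[
\NN_M=\#\{\gamma\in\Gamma:\ r\le R,\ r'\le R,\ 0\le\alpha\le\delta\}.
\]

\section{Discarding the pairs with large $\ell(M)$}\label{sec3}

\begin{lemma}\label{L3}
Uniformly for $L\ge1$,
\[
\RR_Q\Big(\frac\xi V\Big)=\sum_{M\ne I,\ \ell(M)\le L}\NN_M
+O\big(Le^{R-L}+R^2\big).
\]
\end{lemma}

\begin{proof}
If $r,r'\le R$ and $|\alpha|\le2\delta$, the last term of \eqref{2.4} is
$O(e^{2R}\delta^2)=O(1)$. Hence, for some constant $c$,
\begin{equation}\label{3.1}
\ell(\gamma^{-1}\gamma')\le|r-r'|+c.
\end{equation}
Consider the elements $\gamma$ with $\theta_\gamma$ in a given arc $J$ of length
$2\delta$ and with $\ell(\gamma)$ in a given unit subinterval of $(-\infty,R]$.
By \eqref{3.1} they all lie in one left translate of the finite set
$\{M\in\Gamma:\ell(M)\le1+c\}$. Thus for all integers $n\ge1$,
\begin{equation}\label{3.2}
\#\{\gamma\in\Gamma:\ \theta_\gamma\in J,\ R-n<\ell(\gamma)\le R\}\ll n.
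\end{equation}

Take a pair counted by some $\NN_M$ with $\ell(M)>L$, and define the integer
$n\ge1$ by $R-n<\min\{r,r'\}\le R-n+1$. Then $n>|r-r'|>L-c$ by \eqref{3.1}.
Given $n$, the member of the pair nearer to $\omega$ can be chosen in
$O(e^{R-n})$ ways, and then the other member in $O(n)$ ways by \eqref{3.2}.
Therefore
\[
\sum_{\ell(M)>L}\NN_M\ll\sum_{n\ge1,\ n>L-c}ne^{R-n}\ll Le^{R-L}.
\]

The sum $\sum_{M\ne I}\NN_M$ differs from $\RR_Q(\xi/V)$ only because $\alpha$
was reduced modulo $2\pi$. In the pairs affected, both directions are within
$\delta$ of $\pi$ on the circle. By \eqref{3.2} there are $O(R^2)$ such pairs.
\end{proof}

\section{Approximating $\NN_M$ by an area}\label{sec4}

For given $\ell\ge0$ consider the functions of $\phi$
\[
x=\sinh\ell\sin\phi,\qquad y=\cosh\ell-\sinh\ell\cos\phi.
\]
As $\phi$ runs over $[0,\pi]$, $y$ increases from $e^{-\ell}$ to $e^\ell$, and
\begin{equation}\label{4.1}
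dy=x\,d\phi,\qquad x^2=2y\cosh\ell-y^2-1.
\end{equation}
The region mentioned in Step 2 is
\[
\Omega_{\ell,\xi}=\big\{(\phi,t)\in(-\pi,\pi]\times(0,1]:\
ty\le1,\ \ 0\le x\le\xi ty\big\}.
\]

\begin{lemma}\label{L4}
Uniformly for $M\in\Gamma$ with $\ell=\ell(M)\le R/4$,
\[
\frac{\NN_M}{B_Q}=\frac{\Area(\Omega_{\ell,\xi})}{2\pi}+O(\eta).
\]
\end{lemma}

\begin{proof}
If $\ell=0$, both fractions equal $1$. Let $\ell>0$. We may ignore the
$O(e^{R/2})=O(\eta B_Q)$ elements $\gamma$ with $r\le R/2$. So assume that
$R/2<r\le R$, and put $t=e^{r-R}$.

By \eqref{2.5} we have $2\cosh r'=e^ry+O(e^{\ell-r})$, and the triangle
inequality gives $e^{-r'}\le e^{\ell-r}$. Since $e^ry\ge e^{r-\ell}$ and
$e^{2\ell-2r}\le e^{-R/2}\le\eta$, both $e^{r'}$ and $2\sinh r'$ are of the form
$e^Rty(1+O(\eta))$. Also $|\alpha|<\frac\pi2$, because the side $\ell$ opposite
$\alpha$ is shorter than the side $r$. Hence $0\le\alpha\le\delta$ is equivalent
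to $0\le\sin\alpha\le\sin\delta$, and by \eqref{2.6} and \eqref{2.2},
\begin{align*}
r'\le R&\iff ty\big(1+O(\eta)\big)\le1,\\
0\le\alpha\le\delta&\iff
0\le x\le\sinh r'\sin\delta=\xi ty\big(1+O(\eta)\big).
\end{align*}
In particular only $\phi\in[0,\pi]$ contributes. On this interval put
\[
a(\phi)=\min\Big\{1,\frac{x}{\xi y}\Big\},\qquad
b(\phi)=\min\Big\{1,\frac1y\Big\}.
\]
For a suitable constant $C>0$, each of the statements ``$\gamma$ is counted by
$\NN_M$'' and ``$(\phi,t)\in\Omega_{\ell,\xi}$'' holds if
$a+C\eta\le t\le b-C\eta$, and holds only if $a-C\eta\le t\le b+C\eta$.

The function $b$ is monotone. The function $a$ has at most two monotone pieces,
because $(x/y)^2$ is quadratic in $1/y$ by \eqref{4.1}. Both take values in
$[0,1]$, so their total variations add up to at most $3$. Cut $[0,\pi]$ into
$\lceil1/\eta\rceil$ equal intervals $J$, and let $w_J$ be the sum of the
oscillations of $a$ and $b$ on $J$. Over $J$, both statements hold on a
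rectangle $J\times K^-$ and fail outside a rectangle $J\times K^+$, where
$K^-\subseteq K^+\subseteq(0,1]$ are intervals, possibly empty, with
$|K^+|-|K^-|\le w_J+4C\eta$. Apply \eqref{2.3} to the arc $\theta_M+J$ and the
intervals $K^\pm$. Summing over $J$, we find that the two fractions in the lemma
differ by
\[
\ll\eta+\sum_J\big(\eta(w_J+\eta)+\eta^2\big)\ll\eta.\qedhere
\]
\end{proof}

\section{An explicit formula for $\Area(\Omega_{\ell,\xi})$}\label{sec5}

\begin{lemma}\label{L5}
For $\ell>0$ we have
\[
\Area(\Omega_{\ell,\xi})=2\int_0^\xi f_\zeta(\ell)\,\frac{d\zeta}{\zeta^2}.
\]
\end{lemma}

\begin{proof}
For $0<\phi<\pi$ take $y$ and $\zeta=x/(ty)$ as coordinates. By \eqref{4.1} the
area element $d\phi\,dt$ becomes $y^{-1}\zeta^{-2}\,dy\,d\zeta$. The region is
described by
\[
0<\zeta\le\xi,\qquad e^{-\ell}<y<e^\ell,\qquad x\le\zeta\min\{1,y\}.
\]
The substitution $y\mapsto1/y$ preserves the measure $dy/y$ and divides both $x$
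and $\min\{1,y\}$ by $y$. So the parts $y\le1$ and $y\ge1$ have the same area.
By \eqref{4.1}, it remains to show that $f_\zeta(\ell)$ is the integral of
$dy/y$ over
\[
E=\{y\in[1,e^\ell]:\ p(y)\ge0\},\qquad p(y)=y^2-2y\cosh\ell+1+\zeta^2.
\]

If $\zeta\ge\sinh\ell$, then $p\ge0$ everywhere and the integral is $\ell$.
Otherwise $p$ has the roots $y_\pm=\cosh\ell\pm\sqrt{\sinh^2\ell-\zeta^2}$, and
\[
1<y_+<e^\ell,\qquad y_-y_+=1+\zeta^2,\qquad p(1)=\zeta^2-4\sinh^2(\ell/2).
\]
For $\zeta<2\sinh\frac\ell2$ we get $E=[y_+,e^\ell]$, and the integral is
$\ell-\ln y_+$. For $\zeta\ge2\sinh\frac\ell2$ we get
$E=[1,y_-]\cup[y_+,e^\ell]$, which adds $\ln y_-=\ln(1+\zeta^2)-\ln y_+$. These
are the three values in \eqref{1.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm}]
For $0<\zeta\le2\sinh\frac\ell2$ and $s=\sqrt{\sinh^2\ell-\zeta^2}$, the first
line of \eqref{1.1} reads
\[
f_\zeta(\ell)=\ln\Big(1+\frac{\zeta^2}{(\sinh\ell+s)(\cosh\ell+s)}\Big).
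\]
Thus, for $\ell>0$, the function $f_\zeta(\ell)/\zeta^2$ extends continuously to
$\zeta=0$ with value $1/(e^{2\ell}-1)$. It is $O(e^{-2\ell})$ as
$\ell\to\infty$, uniformly for bounded $\zeta$. By \eqref{2.1},
\begin{equation}\label{5.1}
\sum_{\ell(M)>L}e^{-2\ell(M)}\ll e^{-L}.
\end{equation}
Hence the series
\[
F(\zeta)=\sum_{\ell(M)>0}\frac{f_\zeta(\ell(M))}{\zeta^2}
\]
converges locally uniformly to a continuous function on $[0,\infty)$.

Choose $L=\frac12\ln\frac1\eta$, so that $L\to\infty$ and $L\le R/4$. Apply
Lemma \ref{L4} to each of the $O(e^L)$ terms in Lemma \ref{L3}, and complete the
sum of areas using Lemma \ref{L5} and \eqref{5.1}. This gives
\begin{equation}\label{5.2}
\begin{split}
\Big|\frac{\RR_Q(\xi/V)}{B_Q}
-\frac1{2\pi}\sum_{M\ne I}\Area(\Omega_{\ell(M),\xi})\Big|
&\ll e^L\eta+Le^{-L}+R^2e^{-R}\\
&\ll\sqrt\eta\,\ln(1/\eta),
\end{split}
\end{equation}
which tends to $0$. So the limit $R_2(\xi/V)$ exists. If we restore the
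unconstrained angle $\theta_\gamma$ as a third coordinate, it becomes a series
of three dimensional volumes:
\begin{equation}\label{5.3}
R_2\Big(\frac\xi V\Big)
=\frac1{4\pi^2}\sum_{M\ne I}\Vol\big(\Omega_{\ell(M),\xi}\times(-\pi,\pi]\big)
=e_\omega-1+\frac1\pi\int_0^\xi F(\zeta)\,d\zeta.
\end{equation}
Here $e_\omega$ is the order of the stabilizer of $\omega$ in $\Gamma$, and the
second equality is Lemma \ref{L5}.

For every $\xi>0$ we have $(e_\omega-1)B_Q\le\RR_Q(0)\le\RR_Q(\xi/V)$. Letting
$Q\to\infty$ and then $\xi\to0$, we see that $R_2(0)$ exists and that
\eqref{5.3} holds for $\xi=0$ as well. Since $F$ is continuous, $R_2$ is $C^1$
on $[0,\infty)$ and $g_2(\xi/V)=\frac V\pi F(\xi)$. As $f_\xi(0)=0$, this gives
both formulas in \eqref{1.2}.

Finally, the effective form of \eqref{2.1} gives
$\eta^2\ll_\varepsilon e^{(\kappa-1+\varepsilon)R}$. Since $e^R\asymp Q^2$, the
bound \eqref{5.2} is $O(Q^{-\nu})$ for every $\nu<\frac{1-\kappa}2$. For
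$\kappa=\frac{11}{12}$ this is the range $\nu<\frac1{24}$.
\end{proof}

\end{document}
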